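# Singular periodic orbits of implicit discrete systems in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buescu and Oliveira classified the singular periodic orbits of generic one-parameter families of implicit systems $F(x_n,x_{n+1};\lambda)=0$ in $\mathbb R^d$, and found normal forms for two events of codimension two. We treat any number $m$ of parameters. In a generic family, the dynamics near a periodic orbit of period $\ell$ either reduces to a diffeomorphism, or branches and has local entropy at least $(\log 2)/(2d\ell)$. For singular orbits the second alternative first appears at exactly $m=d+1$. In the first alternative, the reduced dynamics and the singularities of the individual steps unfold independently. This gives simultaneous normal forms in every codimension. For $m=2$ we give the complete list of singular events in every dimension.

## 1. Setting and results

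### 1.1 Setting

Let $\Omega\subset\mathbb R^d$ and $\Lambda\subset\mathbb R^m$ be open. A *family* consists of $C^\infty$ maps $F_i:\Omega\times\Omega\times\Lambda\to\mathbb R^d$, indexed by a phase $i\in\mathbb Z_p$. The autonomous case is $p=1$. *Generic* means residual in the Whitney $C^\infty$ topology.

A *state* is a point of $\Omega$ together with a phase. A *solution* is a sequence $(x_n)_{n\in\mathbb Z}$ of states with consecutive phases $i_n$ such that $F_{i_n}(x_n,x_{n+1};\lambda)=0$. The pairs $(x_n,x_{n+1})$ are its *transitions*.

For a periodic orbit of least period $\ell$, put $G_n=F_{i_n}$. Let $A_n=D_1G_n$ and $B_n=D_2G_n$, evaluated at $(x_n,x_{n+1};\lambda)$. The orbit is *singular* if some $B_n$ is not invertible. Its linearised equation is
$$A_nv_n+B_nv_{n+1}=0.\tag{1}$$
Let $L(z)$ be the matrix of (1) for $0\le n<\ell$, with closing condition $v_\ell=zv_0$. The polynomial $\Delta(z)=\det L(z)$ has degree at most $d$. If $\Delta\not\equiv0$, the *multipliers* are its roots, together with $\infty$ counted $d-\deg\Delta$ times.

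We call the orbit **tame** if its $\ell$ states are distinct and $\Delta\not\equiv0$, and **wild** otherwise.

### 1.2 Previous results

The best previous classification is that of Buescu and Oliveira [3, Theorem 3.7]. For $m=1$, every singular orbit of a generic family is *elementary*: exactly one transition is a fold, it is crossed transversely, all $A_n$ are invertible, the multiplier $\infty$ is simple, and no multiplier has modulus one.

For $m=2$ they give normal forms, under nondegeneracy hypotheses, for a fold meeting a saddle-node or a period doubling [3, Theorems 4.1 and 5.1]. They do not classify two-parameter families. In [3, §8] they leave open the interactions with a cusp, a degenerate period doubling or a non-real unit pair. They also leave open several singular steps, and singularity of both derivatives at one step.

Oliveira [13] treats orbits with invertible $B_n$. Beardmore and Webster [1] obtain invariant manifolds and bifurcation theorems at fixed points with $\Delta\not\equiv0$; see also [12]. For $\ell=1$, Waterhouse [16] proved that $\Delta\equiv0$ has codimension $d+1$. Periodic linear pencils are studied in [9, 14]. Dynamics of quadratic correspondences is studied in [4, 8], and invariant circles meeting critical curves in [5].

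The new results are Theorems A–D. They address each of the problems in [3, §8].

### 1.3 The dichotomy

Fix a periodic orbit at $\lambda_0$. Let $\mathcal S_\delta(\lambda)$ be the set of solutions at $\lambda$ each of whose transitions lies within $\delta$ of a transition of the orbit with the same phase. For small $\delta$ it is compact in the product topology and invariant under the shift.

The orbit is *deterministic* if, for some $\delta>0$ and all $|\lambda-\lambda_0|\le\delta$, two elements of $\mathcal S_\delta(\lambda)$ that agree at one time coincide. Its *local entropy* is
$$\operatorname{ent}=\lim_{\delta\to0}\ \sup_{|\lambda-\lambda_0|\le\delta}h_{\rm top}\big(\text{shift on }\mathcal S_\delta(\lambda)\big).$$
A *horseshoe* is a compact set of solutions on which a power of the shift is conjugate to the full two-shift.

**Theorem A.** *Let $d,m,p\ge1$. For a generic family the following hold at all periods.*

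1. *A periodic orbit is tame if and only if it is deterministic, and if and only if $\operatorname{ent}=0$.*
2. *A wild orbit has $\operatorname{ent}\ge(\log2)/(2d\ell)$. For every $\delta>0$, the set $\mathcal S_\delta(\lambda)$ contains a horseshoe for a nonempty open set of parameters with $|\lambda-\lambda_0|<\delta$.*
3. *The wild singular orbits lie in a countable union of manifolds of dimension at most $m-d-1$. In particular, every singular orbit is tame if $m\le d$.*

*The last bound is sharp. If $m=d+1$ and $p\mid\ell$, a nonempty open set of families has a singular orbit of period $\ell$ with $\Delta\equiv0$.*

### 1.4 Tame orbits

Let $T_1,\dots,T_q$ be the non-invertible matrices among $A_j,B_j$, $0\le j<\ell$, with coranks $\rho_1,\dots,\rho_q$. Suppose $T_i=B_j$; for $A_j$, exchange the two state arguments. Choose linear coordinates $y=(y',\tau)$ and $G_j=(G',G'')$, with $\tau,G''\in\mathbb R^{\rho_i}$ and $\partial_{y'}G'$ invertible. The *marker* is the Schur complement
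$$\sigma_i(x,y,\lambda)=\partial_\tau G''-\partial_{y'}G''\,(\partial_{y'}G')^{-1}\partial_\tau G'.$$
Write $\doteq$ for equality up to a smooth nonvanishing factor. Then $\det\sigma_i\doteq\det D_2G_j$, so for $\rho_i=1$ this is the marker of [3].

At a nearby zero $(x,y,\lambda)$ of $G_j$, solve $G'(x,y+(\eta,\tau);\lambda)=0$ for $\eta=\eta(\tau)$. The *fibre germ* is
$$\kappa_i(\tau)=G''\big(x,\,y+(\eta(\tau),\tau);\lambda\big).$$
Its zeros correspond to the successors of $x$ near $y$. It satisfies $\kappa_i(0)=0$ and $D\kappa_i(0)=\sigma_i$. A *forward fold* has $\rho_i=1$ and $\kappa_i''(0)\ne0$. A *backward fold* is the same notion for $A_j$.

Suppose a tame orbit has $c$ multipliers of modulus one. Proposition 4 gives a *centre reduction* of any finite smoothness. It consists of local diffeomorphisms $f_\lambda$ of $\mathbb R^c$ and embeddings $\phi_{j,\lambda}$ with
$$G_j(\phi_{j,\lambda}(t),\phi_{j+1,\lambda}(t);\lambda)=0\quad(0\le j<\ell),\qquad \phi_{\ell,\lambda}=\phi_{0,\lambda}\circ f_\lambda,\tag{2}$$
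such that every nearby solution comes from an orbit of $f_\lambda$. The markers become functions of $(t,\lambda)$.

The *reduced $r$-jet* at a fixed point of $f_\lambda$ consists of the Taylor terms of degrees $1,\dots,r$ of $f_\lambda$, of degrees $0,\dots,r$ of each $\sigma_i$ in $t$, and of degrees $2,\dots,r$ of each $\kappa_i$. It lies in a vector space $\mathcal M^r=\mathcal M^r(c;\rho_1,\dots,\rho_q)$.

**Theorem B (independence).** *Fix countably many submanifolds of the spaces $\mathcal M^r$. For a generic family, every tame orbit and every $r$, the coordinates and the centre reduction can be chosen so that the following holds. The equation $f_\lambda(t)=t$ is regular in $(t,\lambda)$, and on its solution manifold the reduced $r$-jet is transverse to all the given submanifolds of its target.*

So there are no hidden relations between the centre dynamics and the singular steps, even when $A_j$ and $B_j$ are both singular. Their codimensions add.

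As in [3], we also use two $C^\infty$ Lyapunov–Schmidt reductions, recalled in §6.

- Case $(+)$: $\dim\ker L(1)=1$. Nearby orbits of period $\ell$ are the zeros of a scalar function $h(s,\lambda)$, and their markers are $\sigma_i(s,\lambda)$.
- Case $(-)$: $L(1)$ is invertible and $\dim\ker L(-1)=1$. Nearby solutions closing after $2\ell$ steps are the zeros of a function $h(s,\lambda)$ that is odd in $s$. The markers on the two passages are $\sigma_i(\pm s,\lambda)$.

Put $P_n(u;\nu)=u^n+\nu_{n-1}u^{n-1}+\dots+\nu_0$.

**Theorem C (normal forms).** *Consider a tame orbit of a generic $m$-parameter family. Let $i$ run over the indices with $\rho_i=1$; these are all the indices if $m\le3$. Each $\kappa_i$ vanishes to a finite order $e_i+1\ge2$. For suitable linear data in the reductions, the following hold with integers $k,n_i\ge1$.*

*(0) If $L(1)$ is invertible, then $\kappa_i\doteq\tau P_{e_i}(\tau;\nu^i)$ along the continued orbit.*

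*(+) In case $(+)$, after a shift $u=s+s_0(\lambda)$,*
$$h\doteq u^{k+1}+\mu_{k-1}u^{k-1}+\dots+\mu_0,\qquad \sigma_i\doteq P_{n_i}(u;\nu^i).$$

*(−) In case $(-)$,*
$$h\doteq s\,P_k(s^2;\mu),\qquad \sigma_i\doteq P_{n_i}(s;\nu^i).$$

*In each case, all the displayed coefficients together form part of a smooth coordinate system on $\Lambda$ centred at $\lambda_0$. In cases $(\pm)$ one has $k+\sum_i(n_i+e_i-1)\le m$.*

The normal forms of [3] are those with one marker and $k=n_1=1$. For example, a fold meeting a cusp has the form $(u^3+\mu_1u+\mu_0,\ u+\nu)$. A fold meeting a degenerate period doubling has the form $(s^5+\mu_1s^3+\mu_0s,\ s+\nu)$. As in [3], these are normal forms of equations and markers, not conjugacies of the dynamics.

### 1.5 Two parameters

**Theorem D.** *Every singular periodic orbit of a generic two-parameter family has one of the types below, where $(\mu,\nu)$ are local coordinates on $\Lambda$. No $A_j$ or $B_j$ is singular except as listed.*

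*Types 0–7 are tame. They have no unit multipliers except as listed, and their multipliers at $0$, at $\infty$ and on the unit circle are simple, except in type 2. Types 8–10 are wild. States repeat only in type 8.*

| Type | $d$ | Degeneracy | Local form |
|---|---|---|---|
| 0 | $\ge1$ | one forward fold (elementary) | $\kappa\doteq\tau(\tau+\nu)$ |
| 1 | $\ge1$ | one $B_j$ of corank one, with cubic fibre germ | $\kappa\doteq\tau(\tau^2+\mu\tau+\nu)$ |
| 2 | $\ge2$ | forward fold, double multiplier $\infty$ | the reciprocals of the two large multipliers solve $z^2+\mu z+\nu=0$ |
| 3 | $\ge1$ | two forward folds | $\kappa_1\doteq\tau(\tau+\mu)$, $\kappa_2\doteq\tau(\tau+\nu)$ |
| 4 | $\ge2$ | a forward and a backward fold, at the same or different steps | as in type 3 |
| 5 | $\ge2$ | forward fold, multiplier $1$ | $h\doteq u^2-\mu$, $\sigma\doteq u-\nu$ |
| 6 | $\ge2$ | forward fold, multiplier $-1$ | $h\doteq s(s^2-\mu)$, $\sigma\doteq s-\nu$ |
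| 7 | $\ge3$ | forward fold, multipliers $e^{\pm i\theta}$ with $\theta/\pi\notin\mathbb Q$ | see below |
| 8 | $1$ | the graph of transitions has one more edge than vertices, and one edge is a forward fold | the graph persists along a curve, on which $\sigma$ is a coordinate |
| 9 | $1$ | a forward and a backward fold at different steps | as in type 5, with $\sigma$ the forward marker |
| 10 | $1$ | $A_j=B_j=0$, at a Morse critical point of $G_j$ | as in type 9 |

*In type 7 an invariant circle bifurcates for $\mu>0$. For some constant $K$, the marker has exactly two zeros on it if $\nu^2<\mu-K\mu^{3/2}$, and none if $\nu^2>\mu+K\mu^{3/2}$.*

*For each type and each listed $d$, there is a nonempty open set of autonomous families whose generic members exhibit that type.*

## 2. Transversality and linear algebra

A *pattern* is a finite strongly connected directed graph $\Gamma=(V,E)$ whose vertices carry phases that increase by one along each edge. Loops are allowed, and multiple edges are not. A pattern is either a cycle or *branched*, meaning that some vertex has two outgoing edges and hence $|E|>|V|$. The transitions of a periodic orbit form a pattern. Since $\ell$ is the least period, this pattern is a cycle exactly when the $\ell$ states are distinct.

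Let $\mathcal P_\Gamma$ be the set of $((x_a)_{a\in V},\lambda)$, with pairwise distinct states, that satisfy the equation of every edge. Let $\mathcal J^r_\Gamma$ be the space of $E$-tuples of polynomial maps $\mathbb R^{2d}\to\mathbb R^d$ of degree at most $r$ without constant term. Taylor expansion in the state variables defines $j^r:\mathcal P_\Gamma\to\mathcal J_\Gamma^r$. For a cycle we omit $\Gamma$.

**Lemma 1.** *Fix countably many submanifolds $W$ of the spaces $\mathcal J^r_\Gamma$. For a generic family, the equations defining each $\mathcal P_\Gamma$ are regular, so $\mathcal P_\Gamma$ is empty or a manifold of dimension $m-d(|E|-|V|)$. Moreover $j^r$ is transverse to every $W$.*

*Proof.* This is the argument of [3, Lemma 3.6]. Distinct edges give distinct points of $\mathbb Z_p\times\Omega^2\times\Lambda$. Consider the multijets whose sources have a common parameter and endpoints matched according to $\Gamma$, whose values are zero, and whose state derivatives lie in $W$. They form a submanifold of the multijet bundle. Apply the multijet transversality theorem [7, II.4.13] to these submanifolds, including those with $W=\mathcal J^r_\Gamma$. ∎

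We use only countably many $W$ below, and none depends on the family. Semialgebraic sets may be included, since they are finite unions of submanifolds [2].

**Lemma 2.** *One has $\Delta\equiv0$ if and only if (1) has a nonzero finitely supported solution. Let $v$ be such a solution whose supporting interval $I=[n_0,n_1]$ is as short as possible. Then for each residue $j$ modulo $\ell$,*
$$\text{the vectors }(v_n,v_{n+1})\in\mathbb R^{2d},\quad n\equiv j,\quad n_0-1\le n\le n_1,\quad\text{are linearly independent.}\tag{3}$$
*In particular $|I|+1\le2d\ell$.*

*Proof.* For finitely supported $v$, put $\hat v_j(z)=\sum_kz^{-k}v_{j+k\ell}$. Then $\hat v_\ell=z\hat v_0$, and (1) becomes $L(z)\hat v(z)=0$. A nonzero Laurent polynomial null vector exists exactly when $\Delta\equiv0$.

Suppose $\sum_nc_n(v_n,v_{n+1})=0$ is a nontrivial relation among the vectors in (3). Define $w_{j+i}=\sum_nc_nv_{n+i}$ for $i\in\mathbb Z$. This solves (1), and it is nonzero because distinct translates of $v$ are linearly independent. It is supported in $n_0-n_1\le i\le n_1-n_0+1$, and it vanishes at $i=0$ and $i=1$.

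Its restrictions to $i<0$ and to $i>1$ therefore also solve (1). Each is supported on at most $|I|-1$ consecutive sites, which contradicts minimality. Finally, (3) allows at most $2d$ indices in each residue class. ∎

The next lemma is the periodic form of the spectral decomposition of a regular pencil.

**Lemma 3.** *Suppose $\Delta\not\equiv0$. There are $\ell$-periodic splittings $\mathbb R^d=E^s_n\oplus E^c_n\oplus E^u_n$, of constant dimensions, in which $A_nv_n+B_nv_{n+1}$ equals an invertible matrix times*
$$\big(v^s_{n+1}-S_nv^s_n,\quad v^c_{n+1}-C_nv^c_n,\quad v^u_n-U_nv^u_{n+1}\big).\tag{4}$$
*The products $S=S_{\ell-1}\cdots S_0$ and $U=U_0\cdots U_{\ell-1}$ have spectral radius less than one. The spectrum of $C=C_{\ell-1}\cdots C_0$ lies on the unit circle.*

*The decomposition (4) continues smoothly to nearby coefficients. In suitable bases, $(A_j,B_j)_j\mapsto(S_j,C_j,U_j)_j$ is locally a submersion.*

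*Proof.* On $(\mathbb R^d)^{\mathbb Z_\ell}$ put $(\mathbf Av)_j=A_jv_j$ and $(\mathbf Bv)_j=B_jv_{j+1}$. Then $\det(\mathbf A+\zeta\mathbf B)=\Delta(\zeta^\ell)$. For a circle centred at $0$ that avoids the roots, the operators
$$\frac1{2\pi i}\oint(\mathbf A+\zeta\mathbf B)^{-1}\mathbf B\,d\zeta,\qquad \frac1{2\pi i}\oint\mathbf B(\mathbf A+\zeta\mathbf B)^{-1}d\zeta$$
are real projections intertwined by $\mathbf A$ and $\mathbf B$. Moreover $\mathbf B$ is invertible between their ranges, and $\mathbf A$ is invertible between their kernels [6, §IV.1].

Let $D=\operatorname{diag}(\omega^jI)$ with $\omega=e^{2\pi i/\ell}$. Conjugation by $D$ fixes $\mathbf A$ and multiplies $\mathbf B$ by $\omega$. Both projections therefore commute with $D$, so they are block diagonal. The two invertibility statements show that all their blocks have the same rank.

Using circles just inside and just outside the unit circle gives (4). The integrals depend smoothly on the coefficients. For nearby coefficients, use the projections of fixed bases as bases. Varying the blocks in (4) leaves the projections unchanged, so it gives a local section of the map in the statement. ∎

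The multipliers are the eigenvalues of $S$ and $C$, and the reciprocals of those of $U$. Also $\ker A_j=\ker S_j$ and $\ker B_j=\ker U_j$. Hence
$$A_j\text{ is injective on }E^c_j,\qquad B_j\text{ is injective on }E^c_{j+1}.\tag{5}$$
Let $\operatorname{pr}:\mathbb R^d\to E_0^c\cong\mathbb R^c$ be the centre coordinate.

## 3. The centre reduction

The following is a version of the centre manifold theorem; compare [1]. We use the Lyapunov–Perron method with a scale of weights, as in [15].

**Proposition 4.** *For every $r\ge1$, a tame orbit of any family has a $C^r$ centre reduction (2). At the orbit, $Df=C$ and $D\phi_j$ has image $E_j^c$. The orbit is deterministic and has $\operatorname{ent}=0$.*

*Proof.* Take $\lambda_0=0$. Let $X_\eta$ be the space of sequences with $\sup_n\eta^{-|n|}|v_n|<\infty$. Choose $\eta>1$ so close to $1$ that
$$v\longmapsto\big((A_nv_n+B_nv_{n+1})_n,\ \operatorname{pr}v_0\big)$$
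is an isomorphism $X_{\eta^k}\to X_{\eta^k}\times\mathbb R^c$ for $1\le k\le r+1$. This is possible by (4): sum the $s$-component from the past, the $u$-component from the future, and the $c$-component from time $0$. Write the inverse as $(y,t)\mapsto\mathcal Ky+\mathcal Tt$.

Let $\chi$ be a compactly supported smooth function equal to one on the unit ball. Put
$$N_n(a,b,\lambda)=\chi\big((a,b)/\delta\big)\,\big[A_na+B_nb-G_n(x_n+a,x_{n+1}+b;\lambda)\big],$$
and $N(v,\lambda)_n=N_n(v_n,v_{n+1},\lambda)$. For $|\lambda|\le\delta^2$, all derivatives of $N_n$ are bounded, and its Lipschitz constant in $(a,b)$ is $O(\delta)$. For small $\delta$, the right side of
$$v=\mathcal Tt+\mathcal KN(v,\lambda)$$
is therefore a $\tfrac12$-contraction in each $X_{\eta^k}$. Let $v(t,\lambda)$ be its fixed point.

To prove smoothness, replace $N_n$ by $0$ for $|n|>M$. The resulting map $N^M$ involves finitely many coordinates, so its fixed point $v^M$ is smooth in $(t,\lambda)$. Also $\|v^M-v\|_\eta=O(\eta^{-M})$.

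Differentiate the equation for $v^M$ exactly $k$ times. This expresses $(I-\mathcal KD_vN^M)D^kv^M$ as $D^k(\mathcal Tt)$ plus $\mathcal K$ applied to a sum of products of lower derivatives of $v^M$. These products have total order at most $k$ and bounded coefficients. By induction, $D^kv^M$ is bounded in $X_{\eta^k}$ uniformly in $M$, for $1\le k\le r+1$. By Arzelà–Ascoli, each $v_n$ is $C^r$, and $D_tv(0,0)=\mathcal T$.

Set $\phi_{j,\lambda}(t)=x_j+v_j(t,\lambda)$ and $f_\lambda(t)=\operatorname{pr}v_\ell(t,\lambda)$. Uniqueness gives $v_{n+\ell}(t,\lambda)=v_n(f_\lambda(t),\lambda)$. This proves (2) near $(0,0)$, together with the assertions about derivatives.

The states of the orbit are distinct. So for small $\delta'$ and $\lambda$, every element of $\mathcal S_{\delta'}(\lambda)$ follows their cyclic order. After a shift it equals $x+v(t,\lambda)$ for a small $t$. Each $\phi_{j,\lambda}$ is injective near $0$, so the orbit is deterministic.

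The set $\mathcal S_{\delta'}(\lambda)$ consists of $\ell$ closed pieces, permuted cyclically by the shift. On one piece, the $\ell$th power of the shift is conjugate to $f_\lambda$ on a compact set near $0$. Given $\epsilon>0$, choose a norm with $\|C\|<1+\epsilon$. Then $f_\lambda$ is $(1+\epsilon)$-Lipschitz near $0$ for small $\lambda$. Its entropy there is at most $c\log(1+\epsilon)$ [10, Theorem 3.2.9]. Hence $\operatorname{ent}=0$. ∎

## 4. Proof of Theorem A

Proposition 4 settles tame orbits. We now treat the two kinds of wild orbit.

### 4.1 Repeated states

Let $\Gamma$ be branched, and let $o$ be a vertex with two outgoing edges. Choose simple cycles $\gamma_0,\gamma_1$ from $o$ that begin with these two edges. The first edge of $\gamma_1$ occurs once in $\gamma_1$ and does not occur in $\gamma_0$.

Suppose $\Gamma$ is the pattern of an orbit of period $\ell$. The words $\gamma_0\gamma_1$ and $\gamma_1\gamma_0$ are distinct and have the same length, less than $2\ell$. Every bi-infinite concatenation of them is a solution. So the orbit is not deterministic, and $\operatorname{ent}\ge(\log2)/(2\ell)$.

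By Lemma 1, $\dim\mathcal P_\Gamma\le m-d$. Singularity imposes at least one more condition, which proves part 3 for these orbits. The next lemma completes part 2 for them.

**Lemma 5.** *Let the family be generic and $\Gamma$ branched. Given a point of $\mathcal P_\Gamma$, there are open sets of parameters arbitrarily near its parameter for which there is a horseshoe with transitions arbitrarily near its transitions.*

*Proof.* Call an element of $\mathcal J^1_\Gamma$ *good* if:

- all $A_e$ and $B_e$ are invertible;
- the product $M_0$ of the matrices $-B_e^{-1}A_e$ along $\gamma_0$ is hyperbolic, with splitting $E^s\oplus E^u$;
- the product $M_1$ along $\gamma_1$ satisfies $M_1E^u\cap E^s=0$.

The good set is semialgebraic. It is dense: first perturb the edges of $\gamma_0$, and then the first edge of $\gamma_1$. Its complement thus has positive codimension. By Lemma 1, points with good jet are dense in $\mathcal P_\Gamma$. Take one, at parameter $\lambda_1$.

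For $\lambda$ near $\lambda_1$, each edge defines a local diffeomorphism. The words $\gamma_0^{N+1}\gamma_1\gamma_0^N$ and $\gamma_0^N\gamma_1\gamma_0^{N+1}$ have equal length. They define local diffeomorphisms $H_{0,\lambda}$ and $H_{1,\lambda}$, which fix $x_o$ when $\lambda=\lambda_1$.

We write these in Shilnikov's cross form, using coordinates $(a,b)\in E^s\oplus E^u$ centred at $x_o$ and the maximum norm. By the third condition, $(a',b')=M_1(a,b)$ is equivalent to $(a',b)=Q(a,b')$ for a linear map $Q$. Write $M_0=\operatorname{diag}(M_s,M_u)$. The corresponding map for $M_0^iM_1M_0^k$ is
$$\operatorname{diag}(M_s^i,M_u^{-k})\;Q\;\operatorname{diag}(M_s^k,M_u^{-i}).$$
Fix $N$ so large that this has norm less than $\tfrac14$ for $i,k\ge N$.

By the implicit function theorem, there is an arbitrarily small closed ball $\mathcal B$ with the following property. For all $\lambda$ near $\lambda_1$ there are $\tfrac12$-contractions $Q_{0,\lambda},Q_{1,\lambda}:\mathcal B\to\mathcal B$ such that $(a',b)=Q_{i,\lambda}(a,b')$ implies $H_{i,\lambda}(a,b)=(a',b')$.

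For each $\omega\in\{0,1\}^{\mathbb Z}$, the system
$$(a_{k+1},b_k)=Q_{\omega_k,\lambda}(a_k,b_{k+1}),\qquad k\in\mathbb Z,$$
is a contraction on $\mathcal B^{\mathbb Z}$, so it has a unique solution. By uniqueness and compactness, this solution is continuous and shift-equivariant in $\omega$. Filling in the intermediate states gives a solution of the implicit system. It determines $\omega$, because the two words reach different vertices one step after $\gamma_0^N$. These solutions form a horseshoe. ∎

### 4.2 Distinct states and $\Delta\equiv0$

For an interval $I=[n_0,n_1]$, let $V_I$ be the set of unit-norm sequences supported in $I$ that satisfy (3). It is open in a sphere of dimension $d|I|-1$. For $\xi=(A_j,B_j)_j\in\mathcal J^1$ and $v\in V_I$, put
$$\Theta(\xi,v)=(A_nv_n+B_nv_{n+1})_{n_0-1\le n\le n_1}\in\mathbb R^{d(|I|+1)}.$$
By (3), the linear map $\Theta(\cdot,v)$ is onto. Hence $Z_I=\Theta^{-1}(0)$ is a semialgebraic manifold of dimension
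$$\dim\mathcal J^1+(d|I|-1)-d(|I|+1)=\dim\mathcal J^1-(d+1).$$
By Lemma 2, the set $\{\Delta\equiv0\}$ is the union of the projections of the $Z_I$. It therefore has codimension at least $d+1$. Together with Lemma 1, this completes part 3.

By cylindrical decomposition [2], partition $Z_I$ into finitely many manifolds, each projecting submersively onto a submanifold of $\mathcal J^1$. Include these submanifolds in Lemma 1. We claim that
$$\Theta_0:\mathcal P\times V_I\to\mathbb R^{d(|I|+1)},\qquad \Theta_0(P,v)=\Theta(j^1(P),v),$$
is a submersion at each of its zeros.

Let $(P,v)$ be a zero and $\xi=j^1(P)$. Given $y$ in the target, choose $\dot\xi$ with $\Theta(\dot\xi,v)=y$. By transversality, $\dot\xi=Dj^1\,\dot P+\dot\xi_1$, where $\dot\xi_1$ lifts to a vector $(\dot\xi_1,\dot v)$ tangent to $Z_I$ at $(\xi,v)$. Tangency means $\Theta(\dot\xi_1,v)=-\Theta(\xi,\dot v)$. Hence $y=D\Theta_0(\dot P,-\dot v)$, which proves the claim.

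For $P=(x,\lambda)\in\mathcal P$ and small $\varepsilon\ne0$, define
$$\Theta_\varepsilon(P,v)=\Big(\varepsilon^{-1}G_n(x_n+\varepsilon v_n,\ x_{n+1}+\varepsilon v_{n+1};\lambda)\Big)_{n_0-1\le n\le n_1}.$$
Since $G_n(x_n,x_{n+1};\lambda)=0$ on $\mathcal P$, this extends smoothly to $\varepsilon=0$, where it equals $\Theta_0$.

At an orbit with $\Delta\equiv0$, Lemma 2 supplies a zero of $\Theta_0$. By the claim and the implicit function theorem, $\Theta_\varepsilon$ has zeros $((x^\varepsilon,\lambda^\varepsilon),v^\varepsilon)$ that converge to it as $\varepsilon\to0$. So $x^\varepsilon$ and $x^\varepsilon+\varepsilon v^\varepsilon$ are distinct exact solutions at $\lambda^\varepsilon$, and they agree outside $I$. The orbit is therefore not deterministic.

Since $|I|+1\le2d\ell$, the translates of $I$ by multiples of $2d\ell$ are separated by at least one site. Hence
$$n\longmapsto x_n^\varepsilon+\varepsilon\sum_k\omega_k\,v^\varepsilon_{n-2d\ell k}$$
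is a solution for every $\omega\in\{0,1\}^{\mathbb Z}$. This gives $\operatorname{ent}\ge(\log2)/(2d\ell)$.

Finally, the transitions of $x^\varepsilon$ and $x^\varepsilon+\varepsilon v^\varepsilon$ together form a branched pattern. Lemma 5 gives horseshoes on open sets of parameters. Parts 1 and 2 are proved.

### 4.3 Sharpness

Write $x=(x',x'')\in\mathbb R\times\mathbb R^{d-1}$ and $\lambda=(\mu,\nu,a)\in\mathbb R\times\mathbb R\times\mathbb R^{d-1}$. Put
$$\alpha_\lambda(x)=(2x'^2+\nu x'-\mu,\ x'a),\qquad \beta(y)=(y'^2,\ y'').$$
Choose $\ell$ distinct states with consecutive phases, and use coordinates centred at each. If $\ell=1$, take $G_0=\beta(y)-\alpha_\lambda(x)$. If $\ell\ge2$, take $G_0=y-\alpha_\lambda(x)$, $G_{\ell-1}=\beta(y)-x$, and $G_j=y-x$ for the other steps. Extend these germs by cut-off functions.

Adjoin to the orbit equations the equations $B_{\ell-1}v=0$ and $A_0v=0$, with unknown $v=(1,v'')$. After eliminating the intermediate states, this square system reads
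$$\beta(x_0)=\alpha_\lambda(x_0),\qquad (2x_0',\ v'')=0,\qquad (4x_0'+\nu,\ a)=0.$$
The origin is a nondegenerate zero, so it persists under perturbation of the family. The sequence equal to $v$ at time $0$ and zero elsewhere solves (1). Thus the perturbed orbit is singular and has $\Delta\equiv0$. ∎

**Remark.** For $d=1$, a singular orbit with $\det L(1)=0$ has $\Delta\equiv0$. Every scalar fold–saddle-node point of [3] is therefore wild. The case $d=1$, $\ell=2$ above is essentially the example of [3, §7.3], which reduces to $t_{n+1}^2=2t_n^2+\nu t_n-\mu$. For $\nu=0$ and $\mu>0$, every sequence $t_n=\pm\sqrt\mu$ is a solution. The saddle-node normal form detects only the two constant ones.

## 5. Proof of Theorem B

The key point is that, by (5), the singular directions are transverse to the centre manifold. They can therefore be perturbed without disturbing it.

**Lemma 6.** *Let $g:(\mathbb R^{2d},0)\to(\mathbb R^d,0)$ be a germ such that $B=D_2g(0)$ has corank $\rho$, with marker $\sigma$ and fibre germ $\kappa$. Let $a,b:(\mathbb R^c,0)\to(\mathbb R^d,0)$ be germs with $B\,Db(0)$ injective. Consider perturbations $g(x,y)+\epsilon\,e(y)$ with $e\circ b=0$. They preserve $g(a(t),b(t))$, $D_1g$ and $g(x,0)$. Moreover:*

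1. *the first variation of $\sigma(a(t),b(t))$ can be any matrix-valued germ;*
2. *with $\sigma(a(t),b(t))$ unchanged, the first variation of $\kappa$ can be any germ that is $O(|\tau|^2)$.*

*The same holds with the two arguments exchanged.*

*Proof.* Choose local coordinates $(\theta,\zeta,\zeta')\in\mathbb R^c\times\mathbb R^\rho\times\mathbb R^{d-c-\rho}$ in which $b(t)=(t,0,0)$ and $\ker B$ is tangent to the $\zeta$-axes. We perturb only the last $\rho$ equations, $g''$.

For (1), add $\epsilon E(\theta(y))\zeta(y)$, with $E$ a $\rho\times\rho$ matrix germ. Along $(a,b)$ the marker changes by $\epsilon E(t)\,D\zeta\,Y(t)$, where
$$Y=\begin{pmatrix}-(\partial_{y'}g')^{-1}\partial_\tau g'\\ I\end{pmatrix}.$$
The columns of $Y(0)$ span $\ker B$. So $D\zeta\,Y$ is invertible, and the variation is arbitrary.

For (2), add $\epsilon R(\zeta(y))$ with $R=O(|\zeta|^2)$. Its derivative vanishes along $b$, and $\eta(\tau)$ is unchanged. Thus $\kappa$ changes by $\epsilon R(\zeta(\eta(\tau),\tau))$. The map $\tau\mapsto\zeta(\eta(\tau),\tau)$ has derivative $D\zeta\,Y(0)$, so it is a local diffeomorphism. ∎

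**Step 1: the reduced jet is a smooth function of the full jet.** Fix $\xi_*\in\mathcal J^{r+1}$ with $\Delta\not\equiv0$. Fix $\operatorname{pr}$ and the coordinates of §1.4 at $\xi_*$. For $\xi=(g_j)$ near $\xi_*$, we seek $r$-jets $\phi_0,\dots,\phi_\ell,f$ without constant terms such that
$$g_j(\phi_j,\phi_{j+1})=0,\qquad \phi_\ell=\phi_0\circ f,\qquad \operatorname{pr}\phi_0=\mathrm{id}\tag{6}$$
to order $r$. We require $D\phi_j(0)$ to map into the continued space $E^c_j(\xi)$. By Lemma 3, this determines the linear terms smoothly.

For $k\ge2$, the terms $\phi^k_j,f^k$ of degree $k$ satisfy a square linear system whose right side depends on $\xi$ and on lower terms. At $\xi_*$ its homogeneous form is
$$A_j\phi_j^k+B_j\phi_{j+1}^k=0,\qquad \phi^k_\ell=\phi^k_0\circ C+D\phi_0(0)f^k,\qquad \operatorname{pr}\phi_0^k=0.$$
By (4), the components of $\psi=\phi_0^k$ satisfy $\psi^s\circ C=S\psi^s$ and $\psi^u=U(\psi^u\circ C)$. Composition with $C$, acting on homogeneous polynomials, has its spectrum on the unit circle. Hence $\psi=0$. Then (4) gives $\phi_j^k=0$ for all $j$, and $f^k=0$.

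So (6) has a unique solution, smooth in $\xi$ near $\xi_*$. Substitute it into the markers, and append the terms of the fibre germs. This defines a smooth map $\mathcal R$ from a neighbourhood of $\xi_*$ to $\mathcal M^r$.

**Step 2: $\mathcal R$ is a submersion at $\xi_*$.** Take smooth representatives of the jets, with $\phi_\ell=\phi_0\circ f$. Let $\psi_\epsilon$ be any path of diffeomorphism germs of $(\mathbb R^c,0)$ through the identity. Since $\phi_0$ is an embedding, there is a path $\Psi_\epsilon$ of diffeomorphism germs of $(\mathbb R^d,0)$ through the identity with $\Psi_\epsilon\circ\phi_0=\phi_0\circ\psi_\epsilon$.

Replace $g_{\ell-1}(x,y)$ by $g_{\ell-1}(x,\Psi_\epsilon^{-1}(y))$. Then (6) holds with the same $\phi_0,\dots,\phi_{\ell-1}$ and with $\psi_\epsilon\circ f$ in place of $f$. So every variation of the jet of $f$ is attained.

By (5), Lemma 6 applies to each $T_i$, with $(a,b)=(\phi_j,\phi_{j+1})$. Its perturbations preserve the solution of (6). They also preserve the markers and fibre germs of all the other matrices, including the other derivative at the same step. Part 1 varies the jet of $\sigma_i$ arbitrarily. Part 2 varies the nonlinear terms of $\kappa_i$ arbitrarily and changes nothing else. These three kinds of variation form a triangular system, so $D\mathcal R(\xi_*)$ is onto.

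**Step 3: transversality.** Call the list consisting of $\ell$, $c$, and the positions and coranks of the $T_i$ the *signature* of a jet. Cover the jets of each signature by countably many neighbourhoods, centred at jets of that signature, on which $\mathcal R$ is a submersion. Apply Lemma 1 to the preimages under these maps of the given submanifolds.

Take a tame orbit, and a neighbourhood of its signature that contains its jet. Take a $C^{r+1}$ centre reduction, and reparametrise it so that $\operatorname{pr}(\phi_{0,\lambda}(t)-x_0)=t$.

The kernel of the derivative of $f_\lambda(t)-t$ injects into the tangent space of $\mathcal P$, which has dimension $m$. So this derivative, a map $\mathbb R^{c+m}\to\mathbb R^c$, is onto. The fixed-point manifold is thus locally diffeomorphic to $\mathcal P$.

At each nearby fixed point, the Taylor expansions of (2) solve (6). The eigenvalues of $Df_\lambda$ are near the unit circle, so (4) forces $D\phi_j$ to map into the continued centre space. By uniqueness, the reduced jet equals $\mathcal R\circ j^{r+1}$. It is therefore transverse to the given submanifolds. ∎

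## 6. Proof of Theorem C

Take $r=2m+2$. We use one elementary fact repeatedly. Suppose a function and its first $n-1$ derivatives in one variable vanish at a point. By Leibniz's rule, multiplying the function by a nonvanishing factor changes the differentials of these $n$ functions at that point by an invertible triangular matrix.

**Case (0).** Apply Theorem B to all coordinate subspaces of $\mathcal M^r$. The coordinates of the reduced jet that vanish at the orbit then have independent differentials on $\mathcal P$. In particular there are at most $m$ of them. At every tame orbit, this shows that the $e_i$ are finite and that $\rho_i^2\le m$.

If $L(1)$ is invertible, $\lambda$ is a coordinate on $\mathcal P$. The Malgrange preparation theorem [7, Chapter IV] gives $\kappa_i/\tau\doteq P_{e_i}(\tau;\nu^i(\lambda))$. By the elementary fact, all the coefficients $\nu^i_b$ have independent differentials.

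**The reductions in cases $(\pm)$.** Choose a linear form $\alpha$ that is nonzero on $\ker L(\pm1)$, and a vector $w=(w_j)\notin\operatorname{Ran}L(\pm1)$. Let $X_*$ be the block of states of the orbit. For blocks $X,Y$ near $X_*$, let $\mathcal D(X,Y)$ be the left sides of the $\ell$ equations for the sequence $X_0,\dots,X_{\ell-1},Y_0$. Solve
$$\begin{aligned}(+)\quad&\mathcal D(X,X)=hw,\qquad \alpha(X-X_*)=s;\\ (-)\quad&\mathcal D(X,Y)=hw=-\mathcal D(Y,X),\qquad \alpha(X-Y)=2s\end{aligned}$$
for the blocks and the scalar $h$.

The linearisation is the invertible bordered matrix $\begin{pmatrix}L(\pm1)&-w\\ \alpha&0\end{pmatrix}$, together with $L(1)$ acting on $X+Y$ in case $(-)$. So the solution is locally unique and smooth in $(s,\lambda)$. In case $(-)$, uniqueness gives $Y(s)=X(-s)$ and shows that $h$ is odd.

In both cases we obtain curves $\gamma_j=X_j$, with $\gamma_\ell(s,\lambda)=\gamma_0(\pm s,\lambda)$, such that
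$$G_j(\gamma_j,\gamma_{j+1};\lambda)=w_j\,h(s,\lambda).\tag{7}$$
The reduced markers are the markers evaluated along these curves.

At the orbit, the vectors $\partial_s\gamma_j$ form a nonzero periodic or antiperiodic solution of (1). By (4), each of them is a nonzero element of $E^c_j$.

**Independence.** Perform the same reduction, with the same $\alpha$ and $w$, for all nearby jets in $\mathcal J^{r+1}$. Let $\mathcal R'$ record the Taylor coefficients of $h$ of degrees $1,\dots,r$, of the $\sigma_i$ of degrees $0,\dots,r$, and of the $\kappa_i$ of degrees $2,\dots,r$. In case $(-)$, record only the odd coefficients of $h$.

The map $\mathcal R'$ is a submersion at the given jet. To see this, choose functions $\theta_j$ with $\theta_j(\gamma_j(s))=s$. Add $\epsilon\,w_jR(\theta_j(x))$ to each $G_j$, where $R(0)=0$, and where $R$ is odd in case $(-)$. Then (7) holds with the same curves and with $h+\epsilon R$ in place of $h$. By (5), Lemma 6 applies with $(a,b)=(\gamma_j,\gamma_{j+1})$. It varies the markers and fibre germs freely while preserving (7).

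Cover the jets of each case and signature by countably many such neighbourhoods, as in Step 3 of §5. Apply Lemma 1 to the preimages of the coordinate subspaces.

At a nearby point of $\mathcal P$, the reduction with the same $\alpha,w$ differs from the original one only by a translation of $s$. There is no translation in case $(-)$. Hence $\mathcal R'\circ j^{r+1}$ records the Taylor coefficients of $h,\sigma_i,\kappa_i$ at that point. Those that vanish at the orbit have independent differentials on $\mathcal P$.

It follows that, at $\lambda_0$, the function $h$ has a finite order, equal to $k+1$ in case $(+)$ and $2k+1$ in case $(-)$. Each $\sigma_i$ has a finite order $n_i$, and $k+\sum_i(n_i+e_i-1)\le m$.

**Normal form in case $(+)$.** Here $\mathcal P=\{h=0\}$, and $dh\ne0$ because the orbit equations are regular. So the functions
$$\partial_s^ah\quad(0\le a\le k),\qquad \partial^b_s\sigma_i\quad(0\le b<n_i)$$
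have independent differentials in $(s,\lambda)$.

By Malgrange preparation, $h$ and the $\sigma_i$ equal monic polynomials in $s$ up to nonvanishing factors. A shift $u=s+s_0(\lambda)$ removes the term of degree $k$ from the first polynomial. By the elementary fact, the displayed differentials span the same space as $du$, the $d\mu_a$ and the $d\nu^i_b$. The two lists have the same length, so the second is also independent.

**Normal form in case $(-)$.** Here $\mathcal P=\{s=0\}$. Whitney's theorem on smooth even functions gives $h=s\,\omega(s^2,\lambda)$ with $\omega$ smooth. Apply Malgrange preparation to $\omega$ in its first variable, and to each $\sigma_i$ in $s$. The elementary fact again gives independence of the coefficients. ∎

## 7. Proof of Theorem D

Now $m=2$. By Lemma 1, conditions of codimension at least three on the jets of a cycle are not met, and the others are met transversely.

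### 7.1 Tame orbits

Cover the linear data with $\Delta\not\equiv0$ and a given $c$ by countably many neighbourhoods from Lemma 3, centred at data with that $c$. We may then count codimension in the blocks $(U_j)$, $(S_j)$ and $(C_j)$, and the three counts add.

The real $n\times n$ matrices with a given characteristic polynomial form finitely many conjugacy classes, each of codimension at least $n$. So a semialgebraic condition on the characteristic polynomial has at least the same codimension on matrices. Also, a product in which all factors but one are invertible depends submersively on the remaining factor.

Some $U_j$ is singular. There are three cases.

- *One singular factor, of corank one.* If $0$ is an eigenvalue of $U$ of multiplicity $n$, the codimension is at least $n$.
- *Two singular factors, both of corank one.* The codimension is two, and it is at least three unless $0$ is a simple eigenvalue of $U$. Indeed, write each singular factor as $P\operatorname{diag}(0,1,\dots,1)Q$. The linear coefficient of $\det(z-U)$ is a polynomial in these $P,Q$ and the other factors. It is nonzero when they all equal the identity.
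- *All other cases.* The codimension is at least three.

The same counts hold for the $S_j$ if one of them is singular.

The real monic polynomials of degree $c$ with all roots on the unit circle form a set of dimension $\lfloor c/2\rfloor$. So $c\ge1$ has codimension at least one. It has codimension at least two unless $C=\pm1$ with $c=1$, or $c=2$ and $C$ has a non-real pair $e^{\pm i\theta}$. Prescribing a rational value of $\theta/\pi$ is a further condition.

A total of at most two leaves exactly the linear data of types 0–7. In types 2–7 the linear data already have codimension two. The equation $\kappa_i''(0)=0$ is a further nontrivial linear condition on second derivatives, so all their singular steps are folds.

Theorem C now gives the local forms of types 0, 1, 3, 4, 5 and 6.

In type 2, $U$ has a single nilpotent Jordan block, of size two. Let $z^2+\mu z+\nu$ be the factor of the characteristic polynomial that continues it. Varying the second row of the block varies $(\mu,\nu)$ freely. So $(\mu,\nu)$ regularly defines the stratum, and by transversality it is a coordinate system on $\mathcal P$, which is locally identified with $\Lambda$.

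### 7.2 Type 7

Apply Theorem B with $r=7$. The modulus of the multiplier and the value of $\sigma$ at the fixed point are coordinates on $\Lambda$. Vanishing of $D_t\sigma$, or of the first Lyapunov coefficient of $f$, would be a further condition, so neither occurs.

There are no resonances. After a polynomial change to a complex coordinate $\zeta$ centred at the fixed point, and after inverting $f$ if necessary,
$$f_\lambda(\zeta)=e^{i\theta(\lambda)}\zeta\big(1+\beta(\lambda)+b(\lambda)|\zeta|^2\big)+O(|\zeta|^5),\qquad \operatorname{Re}b<0.$$
Put $\mu=-\beta/\operatorname{Re}b$. After rotating $\zeta$ and rescaling $\sigma$, we have $\sigma=\operatorname{Re}\zeta-\nu+O(|\zeta|^2)$. The pair $(\mu,\nu)$ is a coordinate system.

We use the Neimark–Sacker theorem in the form proved by Lanford [11]. For small $\mu>0$, such a map has an invariant circle $\zeta=\sqrt\mu\,(1+\varrho(\vartheta))e^{i\vartheta}$, where the supremum norm and Lipschitz constant of $\varrho$ are $O(\sqrt\mu)$. The constants depend only on bounds for the coefficients, for $1/\operatorname{Re}b$ and for the remainder, so they are uniform in $\nu$.

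On the circle,
$$\sigma/\sqrt\mu=\cos\vartheta-\nu/\sqrt\mu+e(\vartheta),$$
where $|e|$ and the Lipschitz constant of $e$ are at most $K_0\sqrt\mu$, for some $K_0>0$. There is no zero if $|\nu|/\sqrt\mu>1+K_0\sqrt\mu$.

If $|\nu|/\sqrt\mu<1-2K_0\sqrt\mu$, every zero lies in one of the two arcs $|\cos\vartheta|\le1-K_0\sqrt\mu$. The function changes sign on each arc. It is strictly monotone there, because $|\sin\vartheta|\ge(K_0\sqrt\mu)^{1/2}>K_0\sqrt\mu$ for small $\mu$. So there are exactly two zeros.

### 7.3 Wild orbits

By Theorem A, $d=1$.

Suppose the pattern is branched. Then $\dim\mathcal P_\Gamma=2-(|E|-|V|)$, and $B_e=0$ is one further condition. So $|E|=|V|+1$, and $B_e$ is a coordinate on the curve $\mathcal P_\Gamma$. No other first derivative vanishes, and $\partial_y^2G_e\ne0$. This is type 8.

Suppose the pattern is a cycle. Then $\Delta(z)=\prod_nA_n+(-1)^{\ell-1}z\prod_nB_n$. So exactly one $A_j$ and exactly one $B_k$ vanish, and $(A_j,B_k)$ are coordinates on $\mathcal P$. Every further nontrivial polynomial condition on the second derivatives is avoided. For $j\ne k$ this gives two folds, which is type 9. For $j=k$ it gives a Morse critical point, which is type 10.

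It remains to derive their local form. Without the $k$th equation, the system $L(1)v=0$ determines $v$ from an arbitrary $v_{k+1}$. Hence $L(1)$ has corank one. Its null vector $v$ has $v_{k+1}\ne0$, and its left null vector $w^*$ has $w^*_k\ne0$.

Up to nonzero factors, $h_{ss}=\sum_nw_n^*D^2G_n[(v_n,v_{n+1})]^2$ and $\sigma_s=D(\partial_yG_k)(v_k,v_{k+1})$. Both contain $\partial_y^2G_k$ with a nonzero coefficient, so both are nonzero generically.

By Cramer's rule for the bordered matrix, $h_s\doteq\Delta(1)=aA_j+bB_k$ on $\mathcal P$, with $a$ and $b$ nonvanishing. So $(h_s,\sigma)$ are coordinates on $\mathcal P$. The normal form argument for case $(+)$ in §6 now gives $h\doteq u^2-\mu$ and $\sigma\doteq u-\nu$.

### 7.4 Every type occurs

It suffices to exhibit a transverse intersection with each defining stratum, since such intersections persist.

In types 0–4, 6 and 7, $L(1)$ is invertible. Choose a jet of the required type, with linear part of the form (4). Choose a two-parameter family of jets through it that is transverse to the stratum. Place these polynomials at the transitions between fixed distinct states, using cut-off functions. The orbit is then constant in $\lambda$, and its jet map is the chosen family.

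Type 5 is realised in [3, §§7.2 and 7.5]. Types 9 and 10 are realised in §4.3 with $d=1$, taking $\ell\ge2$ and $\ell=1$ respectively.

For type 8, take $F=y-2x$ near $(0,0)$, $F=y-1-x$ near $(0,1)$, and $F=x-1-\mu-\nu y-y^2$ near $(1,0)$. The three edge equations, together with the vanishing of $\partial_yF$ on the last edge, have a nondegenerate zero. It gives the periodic orbit $0,0,1$ at $\mu=\nu=0$. ∎
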